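# Rademacher type implies Enflo type, by induction on the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the theorem of Ivanisvili, van Handel and Volberg that Rademacher type and Enflo type coincide, using a short induction on the dimension of the cube. The proof needs only the triangle inequality, Jensen's inequality and Bernoulli's inequality. It gives the optimal comparison constant.

## 1. Introduction

Let $X$ be a Banach space, let $1\le p\le 2$, and let $\varepsilon$ be uniformly distributed on $\{-1,1\}^n$. For $f:\{-1,1\}^n\to X$ write $\|f\|_p=(\mathbf E\|f(\varepsilon)\|^p)^{1/p}$ and

$$
D_jf(\varepsilon)=\frac{f(\varepsilon)-f(\varepsilon_1,\dots,-\varepsilon_j,\dots,\varepsilon_n)}{2}.
$$

The *Rademacher type* constant $T_p^{\mathrm R}(X)$ and the *Enflo type* constant $T_p^{\mathrm E}(X)$ are the least constants in $[0,\infty]$ such that

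$$
\mathbf E\Big\|\sum_{j=1}^n\varepsilon_jx_j\Big\|^p\le T_p^{\mathrm R}(X)^p\sum_{j=1}^n\|x_j\|^p,
\qquad
\mathbf E\Big\|\frac{f(\varepsilon)-f(-\varepsilon)}2\Big\|^p\le T_p^{\mathrm E}(X)^p\sum_{j=1}^n\|D_jf\|_p^p
$$

for all $n$, all $x_1,\dots,x_n\in X$ and all $f:\{-1,1\}^n\to X$.

**Theorem 1.** *For every Banach space $X$ and every $p\in[1,2]$,*

$$
T_p^{\mathrm R}(X)\le T_p^{\mathrm E}(X)\le p\,T_p^{\mathrm R}(X)\le\frac{\pi}{\sqrt2}\,T_p^{\mathrm R}(X).
$$

**Previous results.** Whether Rademacher type $p$ implies Enflo type $p$ is a question that goes back to Enflo [4]. After partial results, including [2, 7, 8], it was settled by Ivanisvili, van Handel and Volberg [6, Theorem 1.1] with the factor $\pi/\sqrt2$. Areshidze [1] gave a martingale proof with the factor $p$. Fang and Liu [5] showed that the factor $p$ is optimal. They also gave a compact continuous-parameter version of the upper bound, which is the shortest earlier proof we know.

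**What is new.** The statement of Theorem 1 is known, as is inequality (1) below [1, Theorem 1.1]. Our contribution is the proof in Section 2. Each of the three earlier proofs establishes a formula for $f-\mathbf Ef$ in terms of auxiliary random objects, estimates it at every scale, and then sums over the scales. We replace all three stages by an induction whose step is one triangle inequality. There is no representation formula, auxiliary randomness, Walsh expansion or integral.

Section 3 compares the proofs. Section 4, which is not needed for Theorem 1, applies the same step to Pisier's inequality.

## 2. Proof of Theorem 1

Taking $f(\varepsilon)=\sum_j\varepsilon_jx_j$ gives the first inequality, and the last holds because $p\le2<\pi/\sqrt2$. For the middle one, assume $T:=T_p^{\mathrm R}(X)<\infty$. Since $-\varepsilon$ has the same law as $\varepsilon$, the triangle inequality gives $\|\frac12(f(\varepsilon)-f(-\varepsilon))\|_p\le\|f-\mathbf Ef\|_p$. So it suffices to prove that every $f:\{-1,1\}^n\to X$ satisfies

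$$
\|f-\mathbf Ef\|_p\le pT\Big(\sum_{j=1}^n\|D_jf\|_p^p\Big)^{1/p}.\tag{1}
$$

We use induction on $n$. Constant functions satisfy (1), which covers $n=0$. For nonconstant $f$, translate and rescale so that $\mathbf Ef=0$ and the numbers $a_j:=\|D_jf\|_p^p$ have sum $1$. We must show that $\|f\|_p\le pT$.

Put $x_j:=\mathbf E[\varepsilon_jD_jf]$. By Jensen's inequality $\|x_j\|^p\le a_j$, so the definition of $T$ gives

$$
\Big\|\sum_{j=1}^n\varepsilon_jx_j\Big\|_p\le T.\tag{2}
$$

The means of $f$ on the two facets $\{\varepsilon_j=1\}$ and $\{\varepsilon_j=-1\}$ have difference $2x_j$ and sum $0$, so they are $x_j$ and $-x_j$. Each facet is a cube of dimension $n-1$, on which the induction hypothesis reads

$$
\mathbf E\big[\|f-\varepsilon_jx_j\|^p\,\big|\,\varepsilon_j\big]\le(pT)^p\sum_{i\ne j}\mathbf E\big[\|D_if\|^p\,\big|\,\varepsilon_j\big].
$$

Take expectations and $p$-th roots, and use Bernoulli's inequality $(1-a)^{1/p}\le1-a/p$ for $a\in[0,1]$:

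$$
\|f-\varepsilon_jx_j\|_p\le pT(1-a_j)^{1/p}\le T(p-a_j).\tag{3}
$$

By the triangle inequality, (2) and (3),

$$
n\|f\|_p\le\Big\|\sum_{j=1}^n\varepsilon_jx_j\Big\|_p+\sum_{j=1}^n\|f-\varepsilon_jx_j\|_p\le T+T(np-1)=npT.\qquad\blacksquare
$$

## 3. Comparison with earlier proofs

**Why the induction closes.** By (3), subtracting $\varepsilon_jx_j$ from $f$ saves $Ta_j$ relative to the target $pT$. For a single coordinate this need not pay for the subtracted term, whose norm can be as large as $a_j^{1/p}$. We therefore use all the coordinates at once. The savings add up to $T$, while the subtracted terms form a Rademacher sum and together cost at most $T$.

Conditioning on one coordinate and averaging over its choice is a familiar device in spectral gap estimates, for example in the work of Carlen, Carvalho and Loss [3] on the Kac walk. There it is combined with the orthogonal decomposition of the variance. Here the triangle inequality suffices.

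**What the earlier proofs require.**

* Ivanisvili, van Handel and Volberg [6] integrate along the heat semigroup and express the gradient of its kernel through biased signs. They symmetrize these signs, apply type conditionally, and integrate against $(e^{2t}-1)^{-1/2}\,dt$.

* Areshidze [1] reveals the coordinates in the order of a random permutation. The proof uses a conditional type estimate for every set of revealed coordinates and a counting formula for the averaged martingale differences. It then averages over the sets of each size and bounds $\sum_{m\le n}m^{1/p-1}$ by an integral.

* Fang and Liu [5, Section 1] introduce Bernoulli variables $I_j$ of mean $1-u$ and independent signs $s_j$. With $\eta_j=s_j$ if $I_j=1$ and $\eta_j=1$ otherwise, they verify on the Walsh basis that
$$
f(x)-\mathbf Ef=\int_0^1\mathbf E_{I,s}\sum_j\frac{I_js_j}{1-u}\,D_jf(x\eta)\,du .
$$
They then change variables, apply type conditionally, average over $I$, and integrate $(1-u)^{1/p-1}$.

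In Section 2 the place of these formulas is taken by

$$
nf=\sum_j\varepsilon_jx_j+\sum_j(f-\varepsilon_jx_j),
$$

which holds for any vectors $x_j$ and needs no proof. Type is applied once in the induction step, to $n$ fixed vectors.

The arguments are related: fully unrolling our recursion produces Areshidze's averaged martingale decomposition. The simplification is that (1), with its optimal constant, is already an adequate induction hypothesis. That decomposition therefore never has to be constructed or estimated.

## 4. Supplement: Pisier's inequality under finite cotype

It is also shown in [6, Theorem 1.5] that Pisier's inequality [8] holds with a dimension-free constant when $X$ has finite cotype. That proof combines an inequality for biased signs [6, Theorem 1.4] with the Maurey–Pisier contraction principle. The step from Section 2 gives a proof that needs neither. We bypass the biased-sign inequalities of [6] and do not reprove them.

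Below, $\delta$ and $\sigma$ are uniform sign vectors, independent of each other and of $\varepsilon$.

**Theorem 2.** *Let $1\le p\le q<\infty$. Suppose that for all $m$ and all $y_1,\dots,y_m\in X$,*

$$
\Big(\sum_{i=1}^m\|y_i\|^q\Big)^{1/q}\le C\Big(\mathbf E\Big\|\sum_{i=1}^m\sigma_iy_i\Big\|^p\Big)^{1/p}.\tag{4}
$$

*Then every $f:\{-1,1\}^n\to X$ satisfies*

$$
\|f-\mathbf Ef\|_p\le 2^{1/q}qC\,\Big(\mathbf E\Big\|\sum_{j=1}^n\delta_jD_jf(\varepsilon)\Big\|^p\Big)^{1/p}.
$$

A space of cotype $q_0<\infty$ satisfies (4) with $q=\max(p,q_0)$ and some finite $C$. This follows from Kahane's inequality, which says that the $L_r$ norms of a Rademacher sum, $1\le r<\infty$, are equivalent up to constants depending only on the exponents.

*Proof.* For $A\subseteq\{1,\dots,n\}$, let $\mathbf E_A$ denote averaging over the coordinates $\varepsilon_j$ with $j\in A$. Put

$$
u(A)=\|f-\mathbf E_Af\|_p,\qquad r(A)=\Big(\mathbf E\Big\|\sum_{j\in A}\delta_jD_jf(\varepsilon)\Big\|^p\Big)^{1/p}.
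$$

Let $u_k$ and $r_k$ be the averages of $u(A)$ and $r(A)$ over the sets of size $k$. We must show that $u_n\le2^{1/q}qC\,r_n$.

Fix $A$. For $j\in A$ we have $\mathbf E_{A\setminus\{j\}}f-\mathbf E_Af=\varepsilon_jx_j$, where $x_j=\mathbf E_A[\varepsilon_jD_jf]$ depends only on the coordinates outside $A$. Thus

$$
|A|\,(f-\mathbf E_Af)=\sum_{j\in A}\varepsilon_jx_j+\sum_{j\in A}\big(f-\mathbf E_{A\setminus\{j\}}f\big).
$$

The first sum has the same law as $\sum_{j\in A}\delta_jx_j=\mathbf E_A\sum_{j\in A}\delta_j\varepsilon_jD_jf$. Its $L_p$ norm is at most $r(A)$, by Jensen's inequality and because $(\delta_j\varepsilon_j)_j$ is uniform and independent of $\varepsilon$. Taking norms and averaging over $|A|=k$ gives $ku_k\le r_k+ku_{k-1}$. Since $u_0=0$,

$$
u_n\le\sum_{k=1}^n\frac{r_k}{k}.\tag{5}
$$

Now fix $1\le k\le n$ and let $m=\lfloor n/k\rfloor\ge n/(2k)$. Take disjoint sets $A_1,\dots,A_m$ of size $k$, and put $y_i=\sum_{j\in A_i}\delta_jD_jf(\varepsilon)$. Since $p\le q$, (4) gives

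$$
\frac1m\sum_i\|y_i\|^p\le\Big(\frac1m\sum_i\|y_i\|^q\Big)^{p/q}\le C^pm^{-p/q}\,\mathbf E_\sigma\Big\|\sum_i\sigma_iy_i\Big\|^p .
$$

Take expectations in $\varepsilon$ and $\delta$. The signs $\sigma_i$ are absorbed into the $\delta_j$, and $r(A_1\cup\dots\cup A_m)\le r_n$ by Jensen's inequality. Hence

$$
\frac1m\sum_i r(A_i)\le\Big(\frac1m\sum_i r(A_i)^p\Big)^{1/p}\le Cm^{-1/q}\,r_n .
$$

Averaging over all choices of $A_1,\dots,A_m$ yields $r_k\le C(2k/n)^{1/q}r_n$. Insert this in (5) and use $\sum_{k=1}^nk^{1/q-1}\le\int_0^n t^{1/q-1}\,dt=qn^{1/q}$. $\blacksquare$
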